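\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Arc index of non-alternating links]%
{A short proof of the upper bound of arc index for non-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arc index of a link is the least number of pages of an open book that can hold the link with one arc on each page. Jin and Park proved that a prime link is non-alternating exactly when its arc index does not exceed its crossing number. We give a short proof. A minimal diagram is swept by concentric circles, and two arcs are saved by laying two non-alternating edges along the circles.
\end{abstract}

\maketitle

\section{Arc presentations and polar diagrams}

In~\cite{C1995}, Cromwell developed the basic theory of \emph{arc presentations}, the embeddings of a link in finitely many half planes bounded by the $z$-axis with a single arc in each half plane. The least number of arcs needed for a link $L$ is its \emph{arc index\/} $\alpha(L)$. Arc presentations are usually read from grid diagrams, in which vertical segments always cross over horizontal ones. In~\cite{NOY}, No, Oh and Yoo read them from certain rectilinear diagrams having crossings of both kinds. In~\cite{Ito}, Ito did so for all \emph{weak rectangular diagrams}, in which each vertical segment has only overcrossings or only undercrossings. We need their observation in polar coordinates $(r,\theta)$.

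Call a link diagram \emph{polar\/} if it misses the origin and each component consists alternately of radial segments and circular arcs centered at the origin, where the circular arcs have distinct radii and each of them has only overcrossings or only undercrossings.

\begin{proposition}\label{prop:polar}
If $L$ has a polar diagram with $n$ circular arcs, then $\alpha(L)\le n$.
\end{proposition}

\begin{proof}
We may assume that the circular arcs $H_1,\ldots,H_n$ have radii $1,\ldots,n$. Place $H_k$ at height $z_k=-k$ if it has undercrossings, and at height $z_k=k$ otherwise. Place a radial segment joining $H_i$ to $H_j$, $i<j$, at height $z_i$, and connect its outer end to $H_j$ by a segment parallel to the $z$-axis. If this radial segment crosses $H_k$ in the diagram, then $|z_i|<|z_k|$, so the crossing is of the correct type. We have thus embedded $L$.

Apart from $H_k$, every point of the link with $r\le k$ has $|z|<k$. So the horizontal sector between $H_k$ and the axis meets the link only in $H_k$, and we can push $H_k$ across it onto its two bounding radii. The sectors have distinct heights, so this can be done for all $k$. The link now consists of $n$ arcs with ends on the axis, each in a half plane. If some of them share a half plane, we turn them slightly about the axis.
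\end{proof}

\section{Alternating links and non-alternating links}

Let $c(L)$ be the crossing number of $L$. The first two theorems below determine the arc index of non-split alternating links. The third is the main theorem of~\cite{JP2010} and the subject of this article.

\begin{theorem}[Bae-Park \cite{BP2000}]\label{thm:BP}
Every non-split link $L$ satisfies $\alpha(L)\le c(L)+2$.
\end{theorem}

\begin{theorem}[Morton-Beltrami \cite{MB1998}]\label{thm:MB}
Every alternating link $L$ satisfies $\alpha(L)\ge c(L)+2$.
\end{theorem}

\begin{theorem}[Jin-Park]\label{thm:main}
For a prime link $L$, the inequality
$$\alpha(L)\le c(L)$$
holds if and only if $L$ is non-alternating.
\end{theorem}

As in~\cite{JP2010}, the `only if' part is immediate from Theorem~\ref{thm:MB}. We prove the `if' part without quoting any result on arc index.

In~\cite{BP2000}, Bae and Park contracted the edges of a diagram one at a time, and saw that a non-alternating edge can save an arc. In~\cite{JP2010}, Jin and Park saved two arcs. They distinguished three configurations of non-alternating edges, and in each they removed the cut-points caused by contractions, using a proposition which has three cases of its own. In~\cite{JL2012}, Jin and Lee restated that argument in terms of filtered spanning trees. We know of no other proof. In~\cite{NOY}, No, Oh and Yoo gave a short proof of Theorem~\ref{thm:BP} by sweeping a diagram one crossing at a time.

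We use the sweep of~\cite{NOY}. Lemma~\ref{lem:steps} is a relative form of their bisected vertex leveling, which is closely related to the $st$-numbering of~\cite{LEC}. From~\cite{JP2010} we take the plan of using two non-alternating edges or one overpass with three crossings, and the idea of studying non-alternating edges in the dual graph. What is new is the choice of the edges: we take them on two regions having \emph{no common crossing}. The sweep can then be fitted to both edges by a greedy argument (Lemma~\ref{lem:divide}), and there are no cut-points to remove. If there are no such regions, a suitable overpass with three crossings exists (Lemma~\ref{lem:cases}).

\section{Proof of Theorem~\ref{thm:main}}

Let $L$ be a prime non-alternating link. It is non-split, since the only split link that can count as prime is the trivial link of two components. Fix a diagram $D\subset S^2$ of $L$ with $c=c(L)$ crossings. We view $D$ as a 4-valent graph with vertex set $V$, and color its regions black and white like a checkerboard. We write $V(X)$ for the set of crossings on an arc $X$, or on the boundary of a region $X$. An edge is \emph{non-alternating\/} if it is over at both ends or under at both ends. The following facts are standard.
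\begin{enumerate}
\item\label{cut} $D$ is connected and has no loop or cut vertex. Hence every region is bounded by a cycle.
\item\label{four} At least four edges leave every nonempty proper subset of $V$.
\item\label{meet} If a black region and a white region have a common crossing, then they have exactly one common edge, and its ends are their only common crossings.
\item\label{bigon} No non-alternating edge is a side of a bigon, and no component of $L$ has only overcrossings or only undercrossings.
\end{enumerate}
Indeed, (\ref{cut}) and (\ref{bigon}) hold because $L$ is non-split and $D$ is minimal. The number of edges in (\ref{four}) is even and positive. If it were two, a circle would meet $D$ in two points and have crossings on both sides. As $L$ is prime, one side could be replaced by an arc without crossings, contrary to minimality. Finally, regions of different colors have a common edge at each common crossing, and two common edges would contradict (\ref{four}). This gives (\ref{meet}).

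A subset of $V$ is \emph{connected\/} if it is nonempty and spans a connected subgraph of $D$. We call $S\subset V$ a \emph{shore\/} if both $S$ and $V\setminus S$ are connected.

A \emph{pass\/} is a simple arc $\pi$ along a strand of $D$ which goes through one or more crossings, over at all of them or under at all of them. It ends just beyond its first and last crossings, on two \emph{end edges}, which are distinct by (\ref{bigon}). A non-alternating edge, slightly extended, is a pass with two crossings. At each crossing of $\pi$ one edge leaves on each side of $\pi$, and we call its other endpoint a \emph{neighbor\/} of $\pi$ on that side. We say that $\pi$ \emph{divides $D$ into $(A,B)$} if
$$V=A\sqcup V(\pi)\sqcup B,$$
the sets $A$ and $B$ are connected, the neighbors on one side of $\pi$ lie in $A$, and those on the other side lie in $B$. Then $A$ and $A\cup V(\pi)$ are shores, and we call $A\to A\cup V(\pi)$ a \emph{step\/} of length $|V(\pi)|$.

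\begin{lemma}\label{lem:steps}
If $S\subset S'$ are shores, then $S'$ can be reached from $S$ by steps of length one.
\end{lemma}

\begin{proof}
Suppose $S\ne S'$ and put $T=V\setminus S'$. As $S'$ is connected, some crossings of $S'\setminus S$ are adjacent to $S$. Among them choose $v$ farthest from $T$ in the graph spanned by $V\setminus S$, and put $B=V\setminus(S\cup\{v\})$. If $B$ were disconnected, it would have a component $K$ missing $T$. Every path from $K$ to $T$ in $V\setminus S$ goes through $v$, so the crossings of $K$ are farther from $T$ than $v$ is. None of them is then adjacent to $S$, and $v$ is a cut vertex, contrary to (\ref{cut}). Thus $B$ is connected.

The crossing $v$ is adjacent to $S$, and also to $B$ because $V\setminus S$ is connected. One of the two strands through $v$ joins $S$ to $B$. Otherwise we could close up one strand in $S$ and the other in $B$, and get two closed curves in $S^2$ crossing exactly once. The other strand gives a pass dividing $D$ into $(S,B)$. So $S\to S\cup\{v\}$ is a step, and we repeat the argument.
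\end{proof}

\begin{lemma}\label{lem:divide}
Let $\pi$ be a pass, and let $P$ and $P'$ be disjoint connected subsets of $V\setminus V(\pi)$ containing the neighbors of $\pi$ on one side and on the other side, respectively. Then $\pi$ divides $D$ into some pair $(A,B)$. Given a connected set $W$ disjoint from $P\cup V(\pi)$, we can arrange that $W\subset B$.
\end{lemma}

\begin{proof}
If $W$ is given, contract it to one vertex. This keeps $P$ and $P'$ disjoint and connected. Enlarge these two sets for as long as possible, each time adding to one of them an adjacent vertex which lies in neither set and is not on $\pi$. Then undo the contraction. An edge leaving the set of unused crossings of $V\setminus V(\pi)$ must be one of the two end edges of $\pi$, so that set is empty by (\ref{four}). Name the enlarged sets $A$ and $B$, in such an order that $W\subset B$.
\end{proof}

The next proposition turns dividing passes into saved arcs.

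\begin{proposition}\label{prop:sweep}
Let $\pi_1,\ldots,\pi_m$ be passes dividing $D$ into $(A_1,B_1),\ldots,(A_m,B_m)$, with $A_j\cup V(\pi_j)\subset A_{j+1}$ for $j<m$. Then
$$\alpha(L)\le c+2-d,\qquad\text{where}\quad d=\sum_{j=1}^m\bigl(|V(\pi_j)|-1\bigr).$$
\end{proposition}

\begin{proof}
Choose $s\in A_1$ and $t\in B_m$. By (\ref{cut}), $\{s\}$ and $V\setminus\{t\}$ are shores. Lemma~\ref{lem:steps} supplies steps of length one which complete the $m$ given steps to a sequence
$$\{s\}=S_0\to S_1\to\cdots\to S_N=V\setminus\{t\}.$$
The lengths add up to $c-2$, so $N=c-2-d$. By Proposition~\ref{prop:polar}, it is enough to redraw $D$ as a polar diagram with $N+4$ circular arcs.

Take a regular neighborhood of the subgraph spanned by $S_i$, and fill in all its complementary disks except the one containing the connected set $V\setminus S_i$. This gives a disk $\Delta_i$ whose boundary meets $D$ once in each edge leaving $S_i$ and nowhere else. Taking thicker neighborhoods as $i$ grows, we have $\Delta_{i-1}\subset\operatorname{int}\Delta_i$. We choose polar coordinates on $S^2$, working outward from $\Delta_0$, in which the curves $\partial\Delta_i$ are concentric circles.

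The disk $\Delta_0$ contains just two strands crossing once. If their ends are at the angles $\theta_1<\theta_2<\theta_3<\theta_4$, draw them as circular arcs over $[\theta_1,\theta_3]$ and $[\theta_2,\theta_4]$, of different radii, joined radially to $\partial\Delta_0$. The disk outside $\Delta_N$, centered at $\infty$, is treated in the same way at the end. These two disks use four circular arcs.

Let $\pi$ be the pass of the step $S_{i-1}\to S_i$. In the annulus between $\partial\Delta_{i-1}$ and $\partial\Delta_i$, the diagram consists of $\pi$, prolonged along its end edges to the boundary, and of disjoint arcs running from the inner boundary to the outer one. These arcs are the strands crossing $\pi$ and parts of the edges from $S_{i-1}$ to $V\setminus S_i$. Extend the coordinates from the inner boundary so that these arcs are radial. The pass crosses each of them at most once, and always in the same angular direction, because its neighbors in $S_{i-1}$ are all on one side. The radial arcs cut the annulus into rectangles, and disjoint arcs in a rectangle are determined up to homeomorphism by the order of their endpoints. So the coordinates can be chosen to make $\pi$ one circular arc, prolonged radially at both ends, as in Figure~\ref{fig:step}. Thus each of the $N$ annuli uses one circular arc.
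\end{proof}

\begin{figure}[htb]
\centering\small
\setlength{\unitlength}{1pt}
\begin{picture}(230,56)(0,-3)
\qbezier[70](0,0)(95,0)(190,0)
\qbezier[70](0,50)(95,50)(190,50)
\put(195,-3){$\partial\Delta_{i-1}$}\put(195,47){$\partial\Delta_i$}
\put(20,0){\line(0,1){50}}\put(170,0){\line(0,1){50}}
\put(80,0){\line(0,1){21}}\put(80,29){\line(0,1){21}}
\put(110,0){\line(0,1){21}}\put(110,29){\line(0,1){21}}
\put(92,29){$\pi$}
\thicklines
\put(50,0){\line(0,1){25}}\put(50,25){\line(1,0){90}}\put(140,25){\line(0,1){25}}
\end{picture}
\caption{The annulus of a step, cut open. Each end of $\pi$ may turn inward or outward.}\label{fig:step}
\end{figure}

It remains to find passes with $d=2$. A region is \emph{non-alternating\/} if it has a non-alternating edge on its boundary.

\begin{lemma}\label{lem:cases}
One of the following holds.
\begin{itemize}
\item \textit{Case I.} Two non-alternating regions have no common crossing.
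\item \textit{Case II.} There is a crossing $x$ whose four edges are non-alternating, and regions opposite at $x$ have no other common crossing.
\end{itemize}
\end{lemma}

\begin{proof}
Call a crossing positive if its overstrand, turned counterclockwise, first sweeps the black corners, and negative otherwise. An edge is non-alternating exactly when its ends have opposite signs. So every region has an even number of non-alternating edges. Since $D$ is not alternating, (\ref{meet}) shows that there are at least two non-alternating regions of each color.

Suppose that Case I fails. By (\ref{meet}), each black non-alternating region shares exactly one edge with each white one. The dual graph of $D$ is planar and contains no $K_{3,3}$, so there are only two non-alternating regions $X_1,X_2$ of one color, say black. Let $Y_1,\ldots,Y_q$ be the white ones, in order around $X_1$. Each $Y_j$ has at least two non-alternating edges, and these must be the edges it shares with $X_1$ and $X_2$. Thus $X_1$ has exactly $q$ non-alternating edges, and $q$ is even. If $q\ge4$, the dual cycle $X_1Y_1X_2Y_3$ separates $Y_2$ from $Y_4$, which then have no common crossing. So $q=2$, and the dual cycle $\gamma=X_1Y_1X_2Y_2$ cuts exactly the non-alternating edges. As $D$ is connected, crossings on opposite sides of $\gamma$ have opposite signs.

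Take any $x\in V(X_1)\cap V(X_2)$ and any $y\in V(Y_1)\cap V(Y_2)$. We claim that $x=y$. This gives Case II, for then both intersections equal $\{x\}$, and by (\ref{meet}) the four edges at $x$ are those cut by $\gamma$.

Suppose $x\ne y$. Draw an arc through $x$ in $X_1\cup X_2$ and an arc through $y$ in $Y_1\cup Y_2$, each meeting $\gamma$ just at its two ends. The arcs are disjoint and their ends alternate on $\gamma$. So $x$ and $y$ lie on opposite sides of $\gamma$ and have opposite signs. The first arc displays the tangle on its side of $\gamma$ as a sum $T+x+T'$, with $T'$ next to $Y_1$. A flype turning $T'$ over moves $x$ past $T'$, so that both edges of $Y_1$ cut by $\gamma$ end at $x$. Likewise, after a flype on the other side of $\gamma$, both edges of $X_1$ cut by $\gamma$ end at $y$. The flypes preserve the number of crossings and the signs of $x$ and $y$. The regions $X_1,X_2$ are still opposite at $x$, and $Y_1,Y_2$ are still opposite at $y$.

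Now the edge between $X_1$ and $Y_1$ joins $x$ to $y$ and is non-alternating. The corresponding pass ends on $\partial X_2$ beyond $x$ and on $\partial Y_2$ beyond $y$. Since $X_2$ and $Y_2$ share an edge, the pass can be rerouted through them with one crossing instead of two, as in Figure~\ref{fig:reroute}. This contradicts the minimality of $D$.
\end{proof}

\begin{figure}[htb]
\centering\small
\setlength{\unitlength}{0.75pt}
\begin{picture}(200,135)(-12,-40)
\put(10,60){\framebox(65,30){}}\put(105,-10){\framebox(65,30){}}
\put(75,75){\line(1,0){45}}\put(120,75){\line(0,-1){31}}\put(120,36){\line(0,-1){16}}
\put(60,60){\line(0,-1){16}}\put(60,36){\line(0,-1){31}}\put(60,5){\line(1,0){45}}
\put(10,75){\line(-1,0){20}}\put(-10,75){\line(0,-1){100}}
\put(-10,-25){\line(1,0){147}}\put(137,-25){\line(0,1){15}}
\put(48,45){$x$}\put(125,29){$y$}
\put(88,54){$X_1$}\put(78,18){$Y_1$}\put(18,5){$X_2$}\put(142,62){$Y_2$}
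\thicklines
\put(25,60){\line(0,-1){20}}\put(25,40){\line(1,0){130}}\put(155,40){\line(0,-1){20}}
\end{picture}
\qquad
\begin{picture}(200,135)(-12,-40)
\put(10,60){\framebox(65,30){}}\put(105,-10){\framebox(65,30){}}
\put(75,75){\line(1,0){45}}\put(120,75){\line(0,-1){55}}
\put(60,60){\line(0,-1){55}}\put(60,5){\line(1,0){45}}
\put(10,75){\line(-1,0){20}}\put(-10,75){\line(0,-1){100}}
\put(-10,-25){\line(1,0){31}}\put(29,-25){\line(1,0){108}}\put(137,-25){\line(0,1){15}}
\thicklines
\put(25,60){\line(0,-1){97}}\put(25,-37){\line(1,0){160}}\put(185,-37){\line(0,1){77}}
\put(185,40){\line(-1,0){30}}\put(155,40){\line(0,-1){20}}
\end{picture}
\caption{Rerouting the pass after the flypes. The boxes are tangles.}\label{fig:reroute}
\end{figure}

\subsection*{Case I}
Let $X$ and $Y$ be regions with no common crossing, and let $e\subset\partial X$ and $f\subset\partial Y$ be non-alternating edges. Let $X'$ be the other region at $e$, and put
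$$P=V(X)\setminus V(e),\qquad P'=V(X')\setminus V(e).$$
By (\ref{cut}) and (\ref{bigon}), these are the vertex sets of two paths containing the neighbors of $e$ on its two sides. They are disjoint by (\ref{meet}). Lemma~\ref{lem:divide} with $W=V(Y)$ shows that $e$ divides $D$ into a pair $(A_1,B_1)$ with $V(Y)\subset B_1$.

The set $A_1\cup V(e)$ is connected and disjoint from $V(Y)$, so it can serve as $W$ in the same argument for $f$ and $Y$. Naming the two sides in the opposite order, we find that $f$ divides $D$ into a pair $(A_2,B_2)$ with $A_1\cup V(e)\subset A_2$. Proposition~\ref{prop:sweep} applies with $d=1+1$ and gives $\alpha(L)\le c$.

\subsection*{Case II}
The two edges $ux$ and $xw$ of the overstrand at $x$ are non-alternating, so this strand is also over at $u$ and $w$. Name the regions around $x$ in cyclic order $R_1,R_2,R_3,R_4$, with $ux$ between $R_4$ and $R_1$, and $xw$ between $R_2$ and $R_3$. By the hypothesis and (\ref{meet}),
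\begin{gather*}
V(R_1)\cap V(R_3)=V(R_2)\cap V(R_4)=\{x\},\\
V(R_1)\cap V(R_4)=\{u,x\},\qquad V(R_2)\cap V(R_3)=\{x,w\}.
\end{gather*}
In particular $w$ is on neither $R_1$ nor $R_4$, and $u$ is on neither $R_2$ nor $R_3$. So we have a pass $\pi$ through three distinct crossings $u,x,w$, and the sets
$$P=\bigl(V(R_1)\cup V(R_2)\bigr)\setminus V(\pi),\qquad
P'=\bigl(V(R_3)\cup V(R_4)\bigr)\setminus V(\pi)$$
are disjoint. The set $P$ is the union of $V(R_1)\setminus\{u,x\}$ and $V(R_2)\setminus\{x,w\}$. By (\ref{cut}) and (\ref{bigon}), these are the vertex sets of two paths, which join the middle neighbor on one side of $\pi$ to the other two neighbors on that side. Thus $P$ is connected and contains those neighbors, and the same holds for $P'$ on the other side. By Lemma~\ref{lem:divide}, $\pi$ divides $D$. Proposition~\ref{prop:sweep} applies with $d=2$ and again gives $\alpha(L)\le c$. Theorem~\ref{thm:main} is proved. \qed

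\end{document}
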